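\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\Li}{L_2^{\uparrow}}
\newcommand{\dW}{d_{\mathcal W}}
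\newcommand{\eps}{\varepsilon}

\title[A short construction of reversible CFWD]{A Short Construction of
Reversible Coalescing-Fragmentating Wasserstein Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Konarovskyi and von Renesse on the
existence of a reversible coalescing-fragmentating Wasserstein diffusion on the
real line. Their equilibrium measure is written as a mixture of Euclidean
volumes on simplicial cones, each weighted by the volume of the parallelepiped
spanned by its generators. Integration by parts then reduces to Green's identity
and the rule ``volume equals base times height''. The proof also shows that the
process never explodes, and that Varadhan's formula needs no openness assumption.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Motivation}
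A Wasserstein diffusion is a measure valued process whose short time behaviour
is related to the quadratic Wasserstein distance as that of Brownian motion is
to the Euclidean distance. The first example is due to von Renesse and
Sturm~\cite{vRS}. Another one, the modified massive Arratia flow~\cite{KvR19},
consists of coalescing particles with diffusivity inverse to their mass, and it
is not reversible. In~\cite{KvR}, Konarovskyi and von Renesse found a reversible
counterpart in which clusters also break up. Its quantile function is a weak
solution of
\[
 dX_t=\tfrac12\pr^\bot_{X_t}\xi\,dt+\pr_{X_t}dW_t,
\]
where the non-decreasing function $\xi$ prescribes the break-up mechanism.

Konarovskyi~\cite{K} later obtained global solutions of this equation by particle
approximation. That paper leaves open whether they agree with the reversible
process, and whether the latter has infinite life time in general. Related
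systems of particles that never meet are studied by Dello Schiavo~\cite{DS}. We
know of no proof of the main theorem of~\cite{KvR} besides the original one, and
our purpose is to give a simpler one. The measure, the form, and the plan of
passing from integration by parts to a diffusion and then to the theorem of
Ariyoshi and Hino~\cite{AH} all come from~\cite{KvR}. No result of that paper is
used.

\subsection{Heuristic description of the proof}
The non-decreasing step functions with a given set $J$ of jump points form a
simplicial cone, generated by the constants and the unit steps $v_s$, $s\in J$.
We give this cone its Euclidean volume, multiplied by the volume $w(J)$ of the
parallelepiped spanned by $1$ and the $v_s$. Deleting a jump $s$ gives a facet
with jump set $I=J\setminus\{s\}$. Since volume is base times height,
\[
 w(J)\cdot(\text{inner unit normal})
 =w(I)\cdot(\text{component of $v_s$ normal to the facet}).
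\]
The right hand side is \emph{linear} in $v_s$, and $\int v_s\,d\xi(s)$ equals
$\xi$ up to a constant. So if jump points are distributed according to $d\xi$,
the boundary terms in Green's identity add up to the drift $\pr^\bot\xi$.

The other steps use little more than the finiteness of the measure on balls. The
exception is Varadhan's formula, for which we must compare two step functions
with different jump sets $I$ and $I'$. Both lie on faces of the cone of
$I\cup I'$. Replacing each jump size by its positive part turns every face into
an orthant of full dimension, and the comparison becomes a statement about
Sobolev functions on Euclidean space.

\subsection{Rigorous statement of main results}
Let $L_2=L_2(0,1)$, with norm $\|\cdot\|$ and inner product
$\langle\cdot,\cdot\rangle$. Let $\Pp_2$ be the space of probability measures on
$\R$ with finite second moment, with the quadratic Wasserstein distance $\dW$.
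The right continuous quantile function of $\rho\in\Pp_2$ is denoted by $g_\rho$.
For $\eta\in\Pp_2$ put
\[
 \Pp_2^\eta=\{\rho\in\Pp_2:\ \rho=h_\#\eta\text{ for some non-decreasing }
 h:\R\to[-\infty,\infty]\}.
\]
We write $\Pp_2^a$ for the finitely supported measures, $|\rho|$ for the counting
measure on the support of $\rho\in\Pp_2^a$, and $\langle f,\rho\rangle=\int
f\,d\rho$.

For $g\in L_2$, let $\pr_g$ be the orthogonal projection onto the
$\sigma(g)$-measurable functions, and $\pr_g^\bot=\mathrm{id}-\pr_g$. Let $\FC$
be the algebra generated by the functions
\[
 U(g)=u(\langle g,h_1\rangle,\dots,\langle g,h_n\rangle)\,\varphi(\|g\|^2),
 \qquad u\in C_b^\infty(\R^n),\ \varphi\in C_0^\infty(\R),\ h_i\in L_2.
\]
For a $C^1$ function $U$ on $L_2$ with gradient $\nabla U$, set
$\D U(g)=\pr_g\nabla U(g)$. Functions of $g$ are regarded as functions of $\rho$
through $g=g_\rho$.

\begin{theorem}\label{thm:main}
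Let $\eta\in\Pp_2$ have compact support. There is a measure $\Xi^\eta$ on
$\Pp_2$ with support $\Pp_2^\eta$ such that the form
\[
 \e(U,V)=\frac12\int\langle\D U,\D V\rangle\,d\Xi^\eta,\qquad U,V\in\FC,
\]
is closable on $L_2(\Pp_2^\eta,\Xi^\eta)$, and its closure is a local
quasi-regular Dirichlet form. Let $(\mu_t,\p_\rho)$ be the properly associated
diffusion and $\zeta$ its life time. For every $\rho$ outside one
$\e$-exceptional set, $\p_\rho(\zeta=\infty)=1$ and, under $\p_\rho$:
\begin{enumerate}
\item[i)] for almost every $t$, $\mu_t\in\Pp_2^a$ almost surely;
\item[ii)] for every $f\in C_0^\infty(\R)$,
\[
 \langle f,\mu_t\rangle-\frac12\int_0^t\langle f'',|\mu_s|\rangle\,ds
\]
is a local martingale with quadratic variation
$\int_0^t\langle (f')^2,\mu_s\rangle\,ds$;
\item[iii)] for every $h\in L_2$,
\[
 \langle g_{\mu_t},h\rangle
 -\frac12\int_0^t\langle\pr^\bot_{g_{\mu_s}}h,g_\eta\rangle\,ds
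\]
is a local martingale with quadratic variation
$\int_0^t\|\pr_{g_{\mu_s}}h\|^2ds$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[iv)] for all measurable $A,B\subset\Pp_2^\eta$ of finite positive measure,
\[
 \lim_{t\downarrow0}\,t\ln\int_A\p_\rho(\mu_t\in B)\,\Xi^\eta(d\rho)
 =-\frac{\dW(A,B)^2}{2},
\]
where $\dW(A,B)$ is the $\Xi^\eta\otimes\Xi^\eta$-essential infimum of $\dW$ on
$A\times B$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{KvR} with two additions. There, $A$ or $B$ is open
in~iv), and $\zeta=\infty$ is obtained only when $\eta$ has atoms at both ends of
its support. We have also made two conventions explicit. The factor $\frac12$ in
$\e$ is that of \cite[Section~5.3]{KvR}; it fixes the time scale in ii)--iv). The
maps $h$ defining $\Pp_2^\eta$ may be infinite on an $\eta$-null set, as is
needed for $\Pp_2^\eta$ to be closed.
\end{remark}

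\begin{remark}
The proof compares with earlier work as follows.
\begin{enumerate}
\item[1)] Identity~\eqref{eq:height} replaces the computation of boundary terms
in coordinates in \cite[Theorem~5.6]{KvR}. The use of surface measures to obtain
sticky reflection from a Dirichlet form is as in \cite{FGV,GV}.
\item[2)] One standard mollification, Lemma~\ref{lem:lip}, replaces the
Bernstein polynomials and the separate approximations of norms and integral
functionals in~\cite{KvR}.
\item[3)] Quasi-regularity needs no $L_p$ moment bounds and no second core. Our
argument is a Hilbert space variant of the tightness method of R\"ockner and
Schmuland~\cite{RS}; see \cite{DSS,RWW} for general criteria.
\item[4)] Varadhan's formula rests on a Rademacher and a Sobolev-to-Lipschitz
property, a scheme studied in general in~\cite{DSS}. The computation in
\cite[Proposition~7.1]{KvR} compares step functions with the same jump points.
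Lemma~\ref{lem:StoL} includes the passage between different jump sets.
\end{enumerate}
Besides textbook analysis, we import the general theory of quasi-regular forms
and the theorem of Ariyoshi and Hino, both of which are also used in~\cite{KvR}.
They are stated where they are needed.
\end{remark}

The paper is organized as follows. After the preliminaries,
Section~\ref{sec:measure} introduces the measure, and Section~\ref{sec:form} the
integration by parts formula and the Dirichlet form. Quasi-regularity is proved
in Section~\ref{sec:qr} and Varadhan's formula in Section~\ref{sec:metric}.
Section~\ref{sec:process} treats the process and completes the proof.

\section{Preliminaries}

Let $\Li\subset L_2$ be the closed cone of non-decreasing functions, always taken
right continuous. The map $\rho\mapsto g_\rho$ is an isometry of $\Pp_2$ onto
$\Li$, so we work in $L_2$ from now on. With $\xi=g_\eta$, the image of
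$\Pp_2^\eta$ is
\[
 K=\{g\in\Li:\ g=h\circ\xi\text{ a.e.\ for some non-decreasing }h\}.
\]
Since $\xi$ is bounded, the measure $\nu=d\xi$ on $(0,1)$ has finite mass $m$.
With $v_s=\I_{[s,1)}$ we have $\|v_s\|\le1$ and
\begin{equation}\label{eq:xi}
 \xi=\xi(0+)+\int v_s\,\nu(ds).
\end{equation}

The letters $I,J$ denote finite, possibly empty, subsets of $(0,1)$. Let $H_J$ be
the span of the linearly independent vectors $1$ and $v_s$, $s\in J$. Let $P_J$
be the orthogonal projection onto $H_J$, $P_J^\bot=\mathrm{id}-P_J$, and
\[
 K_J=\Big\{x+\sum_{s\in J}r_sv_s:\ x\in\R,\ r_s>0\Big\}.
\]
The cone $K_J$ is open in $H_J$ and consists of the non-decreasing step functions
with jump set $J$. Its closure $\overline K_J$ is the disjoint union of the
$K_I$, $I\subset J$. For $g\in K_J$ we have $\pr_g=P_J$, and $g$ takes
$\sharp g=|J|+1=\dim H_J$ values.

\begin{lemma}\label{lem:K}
$K$ is the closure of the union of the cones $K_J$ with $J\subset\supp\nu$.
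\end{lemma}

\begin{proof}
Let $K'$ be the set of $g\in\Li$ that are constant on each component of
$(0,1)\setminus\supp\nu$. It is closed, and it contains $K$ and the cones in
question. Each $g\in K'$ is the limit of the step functions
$(-n)\vee(\lfloor ng\rfloor/n)\wedge n$, which jump only in $\supp\nu$. It
remains to show that $g\in K$. Let $N$ be the countable set of end points of the
components. Two different points outside $N$ at which $\xi$ agrees lie in the
same component. Hence $\xi(a)\le\xi(b)$ implies $g(a)\le g(b)$ for $a,b\notin N$.
So $g=h\circ\xi$ off $N$, with $h(y)=\sup\{g(a):a\notin N,\ \xi(a)\le y\}$.
\end{proof}

Jump sets will be distributed according to the Lebesgue--Poisson measure
$\lambda$,
\[
 \int\Phi\,d\lambda=\Phi(\emptyset)+\sum_{n\ge1}\frac1{n!}
 \int_{s_1,\dots,s_n\text{ distinct}}\Phi(\{s_1,\dots,s_n\})\,\nu^{\otimes n}(ds).
\]
Part (a) of the next lemma is a form of Mecke's identity.

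\begin{lemma}\label{lem:lambda}
{\rm(a)} For measurable $\Phi\ge0$,
\[
 \int\sum_{s\in J}\Phi(J\setminus\{s\},s)\,\lambda(dJ)
 =\int\!\!\int_{s\notin I}\Phi(I,s)\,\nu(ds)\,\lambda(dI).
\]
{\rm(b)} If a property holds for $\lambda$-a.e.\ set, then for
$\lambda\otimes\lambda$-a.e.\ $(I,I')$ it holds for all subsets of $I\cup I'$.
\end{lemma}

\begin{proof}
(a) By symmetry, the $n$ summands in the $n$-th term on the left have the same
integral, which turns $1/n!$ into $1/(n-1)!$.

(b) Fix $|I|=n$ and $|I'|=n'$, and list the points of $I$ and $I'$ as
$s_1,\dots,s_{n+n'}$. Every subset of $I\cup I'$ is given by a subtuple with
distinct entries. For each of the finitely many subtuples, the event that its
entries are distinct and form a set without the property is
$\nu^{\otimes(n+n')}$-null, by Fubini's theorem.
\end{proof}

Finally, $B_R$ is the open ball of radius $R$ about $0$ in $L_2$. We fix cut-off
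functions $\chi_R=\varphi_R(\|\cdot\|^2)\in\FC$ with $0\le\chi_R\le1$ and
$\chi_R=1$ on $B_R$. We also fix an orthonormal basis of $L_2$ and let $\Pi_n$ be
the projection onto the span of its first $n$ vectors.

\section{\texorpdfstring{$\sigma$-finite measure on $\Li$}
{Sigma-finite measure on the cone}}\label{sec:measure}

In this section we define the reversible measure and find its support. Let
$\sigma_J$ be the Euclidean volume of $H_J$ restricted to $K_J$. Let
$w(J)\in(0,1]$ be the volume of the parallelepiped spanned by $1$ and $v_s$,
$s\in J$. Define
\begin{equation}\label{eq:Xi}
 \Xi=\int w(J)\,\sigma_J\;\lambda(dJ),
\end{equation}
and let $\Xi^\eta$ be the corresponding measure on $\Pp_2$. In the coordinates of
$K_J$ we have $\sigma_J=w(J)\,dx\,dr$. For each $n$, the map
\begin{equation}\label{eq:coord}
 (s,x,r)\mapsto x+\sum_{i=1}^n r_iv_{s_i},\qquad s_1<\dots<s_n,\quad r_i>0,
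\end{equation}
is continuous and injective. Measurability can therefore be checked in these
coordinates, here and below.

\begin{remark}
Let $J=\{q_1<\dots<q_{n-1}\}$, $q_0=0$ and $q_n=1$. Taking successive differences
of the generators gives the orthogonal vectors $\I_{[q_{i-1},q_i)}$. Hence
$w(J)\sigma_J=\prod_i(q_i-q_{i-1})\,dx_1\cdots dx_n$ in terms of the values $x_i$
of the step function, and $\Xi$ is exactly the measure of~\cite{KvR}.
\end{remark}

\begin{proposition}\label{prop:Xi}
The support of $\Xi$ is $K$, and for all $R>0$
\begin{equation}\label{eq:vol}
 \int_{B_R}e^{\sharp g}\,\Xi(dg)\le 2eR\,e^{2emR}.
\end{equation}
\end{proposition}

\begin{proof}
We have $w\le1$, $\sigma_J(B_R)\le(2R)^{|J|+1}$ and $\lambda(|J|=n)\le m^n/n!$.
Summing over $n$ gives~\eqref{eq:vol}.

Since $\lambda$-a.e.\ $J$ lies in $\supp\nu$, Lemma~\ref{lem:K} gives
$\supp\Xi\subset K$. Conversely, let $g\in K_J$ with $J\subset\supp\nu$ and
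$|J|=n$. The preimage under~\eqref{eq:coord} of a neighbourhood of $g$ is a
neighbourhood of a point in the support of $\nu^{\otimes n}\otimes dx\,dr$. As
$w>0$, we get $g\in\supp\Xi$. Now Lemma~\ref{lem:K} gives $K\subset\supp\Xi$.
\end{proof}

\section{Definition of the Dirichlet form}\label{sec:form}

\subsection{Integration by parts formula}
Let $\A$ be the class of $F\in C^1(L_2)$ with Lipschitz gradient whose
restriction to each $H_J$ is $C^2$. Let $\A_0$ consist of those with bounded
support. Then $\FC\subset\A_0$, and $\chi_RF\in\A_0$ for $F\in\A$. For
$g\in K_J$, let $\Delta F(g)$ be the Laplacian at $g$ of the restriction of $F$
to the Euclidean space $H_J$, and set
\[
 LF(g)=\tfrac12\Delta F(g)+\tfrac12\langle\nabla F(g),\pr_g^\bot\xi\rangle .
\]
Since $|\Delta F(g)|\le\Lip(\nabla F)\,\sharp g$, the bound~\eqref{eq:vol} shows
that $LU\in L_2(\Xi)$ for $U\in\A_0$.

\begin{theorem}\label{thm:ibp}
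For all $U,V\in\A_0$,
\[
 \frac12\int\langle\D U,\D V\rangle\,d\Xi=-\int V\,LU\,d\Xi .
\]
\end{theorem}

\begin{proof}
The facets of $K_J$ are the cones $K_I$ with $I=J\setminus\{s\}$, $s\in J$. The
inner unit normal on $K_I$ is $\mathbf n=P_I^\bot v_s/\|P_I^\bot v_s\|$. Volume
is base times height, that is, $w(J)=w(I)\|P_I^\bot v_s\|$. Therefore
\begin{equation}\label{eq:height}
 w(J)\,\mathbf n=w(I)\,P_I^\bot v_s .
\end{equation}
On $K_J$, $\D U$ is the gradient of $U|_{H_J}$. So Green's identity in $H_J$
reads
\[
 w(J)\int\big(\langle\D U,\D V\rangle+V\Delta U\big)\,d\sigma_J
 =-\sum_{s\in J}\Phi(J\setminus\{s\},s),
\]
where
\[
 \Phi(I,s)=w(I)\int V\,\langle\nabla U,P_I^\bot v_s\rangle\,d\sigma_I .
\]
The function $\Phi$ is $\lambda\otimes\nu$-integrable by~\eqref{eq:vol}, and it
vanishes for $s\in I$. Integrate over $J$, and use Lemma~\ref{lem:lambda}(a) and
then~\eqref{eq:xi}:
\[
 \int\big(\langle\D U,\D V\rangle+V\Delta U\big)\,d\Xi
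 =-\iint\Phi\,d\nu\,d\lambda
 =-\int V(g)\langle\nabla U(g),\pr_g^\bot\xi\rangle\,\Xi(dg).\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{The Dirichlet form $(\e,\Dom)$}{The Dirichlet form}}
Suppose that $U_n\in\FC$, $U_n\to0$ in $L_2(\Xi)$ and $\D U_n\to Z$ in
$L_2(\Xi;L_2)$. By Theorem~\ref{thm:ibp},
\[
 \int\langle Z,\D V\rangle\,d\Xi=-2\lim_n\int U_n\,LV\,d\Xi=0,\qquad V\in\FC .
\]
Taking $V=U_n$ and letting $n\to\infty$ gives $Z=0$. Thus $\D$ and $\e$ are well
defined on $\Xi$-classes and closable. We keep the same letters for the closures.
Their domain is denoted by $\Dom$ and carries the norm
$\|U\|_\Dom^2=\e(U,U)+\int U^2d\Xi$.

\begin{lemma}\label{lem:lip}
Let $U:L_2\to\R$ be Lipschitz with bounded support. Then $U\in\Dom$ and
$\|\D U\|\le\Lip(U)$ a.e. If $U$ is also $C^1$, then $\D U(g)=\pr_g\nabla U(g)$
a.e.
\end{lemma}

\begin{proof}
Let $\kappa_n$ be a smooth probability density on the range of $\Pi_n$, supported
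in $B_{1/n}$, and put $V_n(g)=\int U(\Pi_ng+y)\kappa_n(y)\,dy$. The $V_n$ are
uniformly bounded, $\|\nabla V_n\|\le\Lip(U)$, and $V_n\to U$ pointwise. If $U$
is $C^1$, then also $\nabla V_n\to\nabla U$ pointwise. Choose $R$ with
$\supp U\subset B_R$. Then $\chi_RV_n\in\FC$, $\chi_RV_n\to U$ in $L_2(\Xi)$, and
\[
 \D(\chi_RV_n)(g)=\chi_R(g)\pr_g\nabla V_n(g)+V_n(g)\,\D\chi_R(g).
\]
By dominated convergence, the last term tends to $U\D\chi_R=0$ in $L_2(\Xi;L_2)$.
The first term has norm at most $\chi_R\Lip(U)$, so a subsequence converges
weakly to a limit with the same bound. If $U$ is $C^1$, this limit is
$\pr_g\nabla U(g)$. The graph of $\D$ is a closed subspace, hence weakly closed,
and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:form}
$(\e,\Dom)$ is a local Dirichlet form on $L_2(K,\Xi)$. For $U,V\in\Dom$:
\begin{enumerate}
\item[(a)] if $\psi\in C^1(\R)$ has bounded derivative and $\psi(0)=0$, then
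$\psi(U)\in\Dom$ and $\D\psi(U)=\psi'(U)\D U$;
\item[(b)] if $U,V$ are bounded, then $UV\in\Dom$ and $\D(UV)=U\D V+V\D U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lipschitz functions with bounded support are dense in $L_2(\Xi)$, because $\Xi$
is finite on balls. So $\Dom$ is dense. For $U\in\FC$, (a) follows from
Lemma~\ref{lem:lip}. For general $U$, take $U_n\in\FC$ converging to $U$ in
$\Dom$ and a.e., and pass to the limit. Part (b) follows from (a) and
$4UV=(U+V)^2-(U-V)^2$. By (a), $\e(\psi(U),\psi(U))\le\e(U,U)$ when
$|\psi'|\le1$, which gives the Markov property.

For locality, let $\psi_\eps(t)=\eps\arctan(t/\eps)$. As $\eps\to0$, we have
$\psi_\eps(U)\to0$ and $\D\psi_\eps(U)\to\I_{\{U=0\}}\D U$ in mean square. Since
$\D$ is closed, $\D U=0$ a.e.\ on $\{U=0\}$. Hence $\e(U,V)=0$ whenever $UV=0$
a.e.
\end{proof}

\section{Quasi-regularity of the Dirichlet form}\label{sec:qr}

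We now verify the three conditions of \cite[Definition~IV.3.1]{MR}. They ask for
a dense set of quasi-continuous functions in $\Dom$, for countably many such
functions separating points, and for a compact nest. The last is an increasing
sequence of compact sets $C_j$ such that the elements of $\Dom$ vanishing a.e.\
outside some $C_j$ are dense in $\Dom$.

\begin{proposition}\label{prop:qr}
The form $(\e,\Dom)$ is quasi-regular.
\end{proposition}

\begin{proof}
The functions in $\FC$ are continuous and dense in $\Dom$. The functions
$\chi_k\langle\cdot,h\rangle$, with $k\in\mathbb N$ and $h$ in the fixed basis,
separate points. It remains to find the nest.

Let $W_{k,n}(g)=\chi_k(g)\|g-\Pi_ng\|^2$. For fixed $k$, these functions and
their gradients are uniformly bounded, vanish outside a fixed ball, and tend to
$0$ pointwise as $n\to\infty$. By Lemma~\ref{lem:lip} and dominated convergence,
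we can choose $n_k$ with $\|W_{k,n_k}\|_\Dom\le4^{-k}$. Then
\[
 W=\sum_{k\ge1}2^kW_{k,n_k}:K\to[0,\infty]
\]
is lower semicontinuous and belongs to $\Dom$. The set
$C_j=\{g\in K:\|g\|\le j,\ W(g)\le j\}$ is closed and bounded. On it,
$\|g-\Pi_{n_k}g\|^2\le j2^{-k}$ for all $k\ge j$. Hence it is compact.

Take $\psi\in C^1(\R)$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on
$[1,\infty)$, and let $U\in\FC$. For large $j$, the function $U-U\psi(W/j)$
vanishes a.e.\ outside $C_j$. Since $U$ and $\D U$ are bounded,
Proposition~\ref{prop:form} gives $\|U\psi(W/j)\|_\Dom=O(1/j)$. So $(C_j)$ is a
nest.
\end{proof}

\section{Intrinsic metric and Varadhan's formula}\label{sec:metric}

\subsection{Functions with bounded gradient}
The next lemma is a converse to Lemma~\ref{lem:lip}.

\begin{lemma}\label{lem:StoL}
Let $U\in\Dom$ satisfy $\|\D U\|\le1$ a.e.\ on $B_R$. Then
$|U(g)-U(g')|\le\|g-g'\|$ for $\Xi\otimes\Xi$-a.e.\ $(g,g')\in B_R\times B_R$.
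\end{lemma}

\begin{proof}
Fix Borel versions of $U$ and $\D U$, and choose $U_n\in\FC$ with
$\sum_n\|U_n-U\|_\Dom^2<\infty$. By~\eqref{eq:Xi}, $\lambda$-a.e.\ $I$ satisfies
\begin{equation}\label{eq:good}
 U_n\to U\text{ and }\D U_n\to\D U\text{ in }L_2(\sigma_I),\qquad
 \|\D U\|\le1\quad\sigma_I\text{-a.e.\ on }B_R .
\end{equation}
By Lemma~\ref{lem:lambda}(b), with $J=I\cup I'$, it suffices to prove the
following. \emph{If \eqref{eq:good} holds for all $I\subset J$, then one
$1$-Lipschitz function on $\overline K_J\cap B_R$ agrees with $U$
$\sigma_I$-a.e.\ there for every $I\subset J$.}

Define $T:\R\times\R^J\to\overline K_J$ by
\[
 T(x,r)=x+\sum_{s\in J}r_s^+v_s .
\]
Let $O_I$ be the open set where $r_s>0$ for $s\in I$ and $r_s<0$ for $s\notin I$.
These sets cover $\R\times\R^J$ up to a null set. On $O_I$, the map $T$ forgets
the negative coordinates and parametrizes $K_I$ linearly by the others. It thus
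sends Lebesgue measure on a bounded part of $O_I$ to at most a multiple of
$\sigma_I$. The functions $U_n\circ T$ are Lipschitz, and on $O_I$ their partial
derivatives are
\[
 \langle\D U_n\circ T,1\rangle,\qquad
 \langle\D U_n\circ T,v_s\rangle\quad(s\in I),\qquad 0\quad(s\notin I).
\]
By~\eqref{eq:good}, $U_n\circ T\to U\circ T$ in
$W^{1,2}_{\rm loc}(\R\times\R^J)$, and the weak partial derivatives of $U\circ T$
are bounded on the open set $T^{-1}(B_R)$. So $U\circ T$ has a continuous version
$u$ on that set.

On each $O_I$, $u$ does not depend on the negative coordinates. By continuity,
$u(x,r)=u(x,r^+)$ throughout $T^{-1}(B_R)$. Hence $u=\widetilde U\circ T$ for a
continuous function $\widetilde U$ on $\overline K_J\cap B_R$, and
$\widetilde U=U$ $\sigma_I$-a.e.\ on $B_R$ for every $I\subset J$. On the convex
open subset $K_J\cap B_R$ of $H_J$, \eqref{eq:good} shows that $\widetilde U$ has
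weak gradient $\D U$, of norm at most $1$. So $\widetilde U$ is $1$-Lipschitz
there, and by continuity on $\overline K_J\cap B_R$.
\end{proof}

\subsection{Varadhan's formula}
We use the following general result.

\begin{theorem}[Ariyoshi--Hino {\cite[Theorem~2.7]{AH}}]\label{thm:AH}
Let $(\e,\Dom)$ be a symmetric Dirichlet form over a $\sigma$-finite measure
$\Xi$, with semigroup $(T_t)$. Assume that
$\e(\psi_1(U)-\psi_1(0),\psi_2(U)-\psi_2(0))=0$ for all $U\in\Dom$ and all
$\psi_1,\psi_2\in C_b^1(\R)$ with disjoint supports. Let $(E_k)$ be increasing
measurable sets such that on each $E_k$ some element of $\Dom$ is at least $1$,
and such that the elements vanishing outside some $E_k$ are dense in $\Dom$.

Let $\Dom_0$ be the set of bounded measurable $U$ that agree a.e.\ on each $E_k$
with a bounded $U_k\in\Dom$ satisfying
\begin{equation}\label{eq:AH}
 2\e(U_kV,U_k)-\e(U_k^2,V)\le\int|V|\,d\Xi
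\end{equation}
for all bounded $V\in\Dom$ vanishing outside $E_k$. Then, for $A,B$ of finite
positive measure,
\[
 \lim_{t\downarrow0}\,t\ln\int_AT_t\I_B\,d\Xi=-\frac{\mathrm d(A,B)^2}2,\qquad
 \mathrm d(A,B):=\sup_{U\in\Dom_0}\Big(\essinf_BU-\esssup_AU\Big).
\]
\end{theorem}

Our form meets these assumptions with $E_k=B_k\cap K$, by
Proposition~\ref{prop:form}(a) and the density of $\FC$.

\begin{proposition}\label{prop:metric}
For $A,B$ of positive measure, $\mathrm d(A,B)$ equals
$\delta:=\essinf_{A\times B}\|g-g'\|$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:form}(b), the left hand side of~\eqref{eq:AH} is
$\int V\|\D U_k\|^2d\Xi$. Every Lipschitz $V$ vanishing outside $B_k$ is allowed.
So~\eqref{eq:AH} is equivalent to $\|\D U_k\|\le1$ a.e.\ on $B_k$. By
Lemma~\ref{lem:StoL}, every $U\in\Dom_0$ satisfies $U(g')-U(g)\le\|g-g'\|$ for
a.e.\ $(g,g')$. This gives $\mathrm d(A,B)\le\delta$.

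Conversely, let $A_0$ be the set of $g\in A$ such that $\|g-g'\|\ge\delta$ for
a.e.\ $g'\in B$. By Fubini's theorem, $U=\delta\wedge\dist(\cdot,A_0)$ vanishes
a.e.\ on $A$. Using a countable dense subset of $A_0$, we see that $U=\delta$
a.e.\ on $B$. On $B_k$, $U$ agrees with $U_k=U\wedge(k+\delta-\|\cdot\|)^+$,
which is $1$-Lipschitz with bounded support. By Lemma~\ref{lem:lip},
$U\in\Dom_0$, and so $\mathrm d(A,B)\ge\delta$.
\end{proof}

\section{The sticky-reflected particle system}\label{sec:process}

A local quasi-regular Dirichlet form is properly associated with a strong Markov
process that is continuous up to its life time $\zeta>0$
\cite[Theorems~IV.3.5 and~V.1.11]{MR}. Let $(X_t,\p_g)$ be this process on $K$,
so that $X_t=g_{\mu_t}$. Functions are set to $0$ at the cemetery, and ``q.e.''
means outside an $\e$-exceptional set. We need two standard facts.
\begin{enumerate}
\item[(F1)] For Borel $N\subset K$, symmetry gives
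$\int\p_g(X_t\in N)\,\Xi(dg)\le\Xi(N)$. If $\Xi(N)=0$, then for q.e.\ $g$ we have
$\p_g(X_t\in N)=0$ for a.e.\ $t$. Indeed, the resolvent of $\I_N$ is
quasi-continuous and vanishes a.e., hence q.e.\ \cite[Chapter~IV]{MR}.
\item[(F2)] Let $U$ be continuous and in the domain of the generator $L$ of $\e$.
For q.e.\ $g$,
\[
 M^U_t=U(X_t)-U(X_0)-\int_0^tLU(X_s)\,ds
\]
is a square integrable $\p_g$-martingale. Its predictable bracket is the additive
functional whose Revuz measure is the energy measure of $U$. This is Fukushima's
decomposition \cite[Section~5.2]{FOT}, \cite[Section~VI.2]{MR}.
\end{enumerate}
By (F1), for q.e.\ starting point, $X_t$ is a step function for a.e.\ $t<\zeta$.
By Lemma~\ref{lem:lip} and Theorem~\ref{thm:ibp}, the generator extends
$(L,\A_0)$. The energy measure of $U\in\A_0$ is $\|\D U\|^2\,\Xi$, by the
evaluation of~\eqref{eq:AH} above. So $M^U$ has bracket
$\int_0^t\|\D U(X_s)\|^2ds$.

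\subsection{Martingales and life time}
Let $\tau_R\le\zeta$ be the first exit time from $B_R$. For $F\in\A$, define
$M^F$ by the formula in (F2).

\begin{lemma}\label{lem:mart}
Let $F\in\A$. For q.e.\ $g$ and all integers $R>\|g\|$, we have
$t\wedge\tau_R<\zeta$ $\p_g$-a.s., and $M^F_{t\wedge\tau_R}$ is a continuous
square integrable martingale with quadratic variation
$\int_0^{t\wedge\tau_R}\|\D F(X_s)\|^2ds$.
\end{lemma}

\begin{proof}
On $B_R$ we have $L\chi_R=0$ and $\D\chi_R=0$. By (F2),
$\chi_R(X_{t\wedge\tau_R})-1$ is a square integrable martingale with zero
bracket. So $\chi_R(X_{t\wedge\tau_R})=1$, and in particular
$t\wedge\tau_R<\zeta$. Now apply (F2) to $\chi_RF$ and stop at $\tau_R$.
\end{proof}

We apply the lemma to two kinds of functions. For $F(g)=\langle g,h\rangle$,
\begin{equation}\label{eq:lin}
 \D F(g)=\pr_gh,\qquad LF(g)=\tfrac12\langle\pr_g^\bot h,\xi\rangle .
\end{equation}
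Next let $F(g)=\int_0^1f(g(a))\,da$, where $f$ is smooth and $f''$ is bounded.
Then $F\in\A$, and $\nabla F(g)=f'\circ g$ is $\sigma(g)$-measurable, so the
drift term in $LF$ vanishes. If the steps of $g\in H_J$ have lengths $m_i$ and
values $x_i$, then $F=\sum_im_if(x_i)$, and the $\sqrt{m_i}\,x_i$ are orthonormal
coordinates. Hence $\Delta F=\sum_if''(x_i)$, and for $\rho\in\Pp_2^a$
\begin{equation}\label{eq:int}
 \|\D F(g_\rho)\|^2=\langle(f')^2,\rho\rangle,\qquad
 LF(g_\rho)=\tfrac12\langle f'',|\rho|\rangle .
\end{equation}
In particular, $f(x)=x^2$ gives $F=\|\cdot\|^2$ and $LF(g)=\sharp g$.

\begin{proposition}\label{prop:cons}
For q.e.\ $g$, $\p_g(\zeta=\infty)=1$.
\end{proposition}

\begin{proof}
Fix $r>0$. Let $\p=\int_{B_r}\p_g\,\Xi(dg)$, a measure of mass $c=\Xi(B_r)$, and
let $\E$ be its integral. Take an integer $R>r$ and put $a=2emR$. From
$\sharp g\le a+e^{\sharp g-a}$, (F1) and~\eqref{eq:vol} we get
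\[
 \E[\sharp X_s;\,X_s\in B_R]\le ca+e^{-a}\int_{B_R}e^{\sharp g}\,\Xi(dg)
 \le2e(cm+1)R .
\]
Lemma~\ref{lem:mart} with $F=\|\cdot\|^2$ now gives
\[
 R^2\,\p(\zeta\le t)\le R^2\,\p(\tau_R\le t)\le\E\|X_{t\wedge\tau_R}\|^2
 \le cr^2+2e(cm+1)Rt .
\]
Let $R\to\infty$. As $r$ and $t$ are arbitrary, $\p_g(\zeta<\infty)=0$ for $g$
outside a Borel $\Xi$-null set $N$. By the Markov property and (F1), for q.e.\
$g$ we have $\p_g(s<\zeta<\infty)\le\p_g(X_s\in N)=0$ for a.e.\ $s$. Let
$s\downarrow0$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}}
{Proof of the main theorem}}
The assertions on the measure and the form were proved in
Sections~\ref{sec:measure}--\ref{sec:qr}, and $\zeta=\infty$ is
Proposition~\ref{prop:cons}. Since $\Xi$ is carried by step functions, (F1)
gives~i). Theorem~\ref{thm:AH} and Proposition~\ref{prop:metric} give~iv).
Continuity of paths implies $\tau_R\uparrow\infty$. So Lemma~\ref{lem:mart},
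\eqref{eq:int} and~\eqref{eq:lin} give ii) and iii), for each $f$ and $h$ and
q.e.\ starting point.

To make the exceptional set independent of $f$ and $h$, choose it to serve
$F=\|\cdot\|^2$, a countable dense set of $h\in L_2$, and a countable set of $f$
that is dense in $C_0^\infty(\R)$ for the $C_b^2$ norm. Along a sequence
approximating a given $f$ or $h$, the stopped martingales and their quadratic
variations converge pathwise. For fixed $t$ and $R$, the quadratic variations are
uniformly bounded. The martingales are bounded by a multiple of
$1+\int_0^{t\wedge\tau_R}\sharp X_s\,ds$, which is square integrable by the case
$F=\|\cdot\|^2$. By dominated convergence, the martingale property of $M$ and of
$M^2-[M]$ passes to the limit. \qed

\begin{remark}
Compactness of $\supp\eta$ entered only through the finiteness of $\nu$
and~\eqref{eq:xi}. Suppose merely that $\int\sqrt{s(1-s)}\,d\xi(s)<\infty$, as is
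the case for Gaussian $\eta$, and take instead
\[
 v_s=\frac{\I_{[s,1)}-(1-s)}{\sqrt{s(1-s)}},\qquad
 \nu(ds)=\sqrt{s(1-s)}\,d\xi(s).
\]
Then $\nu$ is finite, $s\mapsto v_s$ is a continuous curve of unit vectors, and
$\xi-\int v_s\,\nu(ds)$ is constant. The spaces $H_J$, the cones $K_J$ and
$\supp\nu$ are unchanged. The same proof therefore gives Theorem~\ref{thm:main}
for such $\eta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} T.~Ariyoshi and M.~Hino, \emph{Small-time asymptotic estimates in
local Dirichlet spaces}, Electron. J. Probab. \textbf{10} (2005), 1236--1259.

\bibitem{DS} L.~Dello Schiavo, \emph{Massive particle systems, Wasserstein
Brownian motions, and the Dean--Kawasaki equation}, arXiv:2411.14936.

\bibitem{DSS} L.~Dello Schiavo and K.~Suzuki, \emph{Rademacher-type theorems and
Sobolev-to-Lipschitz properties for strongly local Dirichlet spaces}, J. Funct.
Anal. \textbf{281} (2021); arXiv:2008.01492.

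\bibitem{FGV} T.~Fattler, M.~Grothaus and R.~Vo{\ss}hall, \emph{Construction and
analysis of a sticky reflected distorted Brownian motion}, Ann. Inst. Henri
Poincar\'e Probab. Stat. \textbf{52} (2016), 735--762.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and
symmetric Markov processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{GV} M.~Grothaus and R.~Vo{\ss}hall, \emph{Stochastic differential
equations with sticky reflection and boundary diffusion}, Electron. J. Probab.
\textbf{22} (2017).

\bibitem{K} V.~Konarovskyi, \emph{Coalescing-fragmentating Wasserstein dynamics:
particle approach}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023),
no.~2; arXiv:1711.03011.

\bibitem{KvR19} V.~Konarovskyi and M.-K.~von Renesse, \emph{Modified massive
Arratia flow and Wasserstein diffusion}, Comm. Pure Appl. Math. \textbf{72}
(2019), 764--800.

\bibitem{KvR} V.~Konarovskyi and M.-K.~von Renesse, \emph{Reversible
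coalescing-fragmentating Wasserstein dynamics on the real line}, J. Funct. Anal.
\textbf{286} (2024), no.~8, 110342. Numbering refers to arXiv:1709.02839.

\bibitem{MR} Z.-M.~Ma and M.~R\"ockner, \emph{Introduction to the theory of
(non-symmetric) Dirichlet forms}, Springer, Berlin, 1992.

\bibitem{RWW} P.~Ren, F.-Y.~Wang and S.~Wittmann, \emph{Diffusion processes on
$p$-Wasserstein space over Banach space}, arXiv:2402.15130.

\bibitem{vRS} M.-K.~von Renesse and K.-T.~Sturm, \emph{Entropic measure and
Wasserstein diffusion}, Ann. Probab. \textbf{37} (2009), 1114--1191.

\bibitem{RS} M.~R\"ockner and B.~Schmuland, \emph{Tightness of general $C_{1,p}$
capacities on Banach space}, J. Funct. Anal. \textbf{108} (1992), 1--12.

\end{thebibliography}
\end{document}
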